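\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[left=3.5cm,right=3.5cm,bottom=4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\disp}{disp}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}


\begin{document}

\title[An elementary construction of sets with small dispersion]
{An elementary deterministic construction of high-dimensional sets with
small dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $P\subset[0,1]^d$ has dispersion at most $\eps$ if it meets every
axis-parallel box of volume greater than $\eps$. Ullrich and Vyb\'iral
used expander-based codes and $k$-restriction problems to construct such
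sets deterministically, with logarithmically many points in $d$ and in
time polynomial in $d$. We give a short, self-contained proof of their
theorem. It consists of two greedy choices and one inequality: hashing
the coordinates increases the dispersion by at most the collision
probability. The proof also lowers the number of points to
$\cO(\eps^{-3}\log(\eps^{-1})\log d)$, where the earlier bound had the
factor $\eps^{-6}\log^6(\eps^{-1})$.
\end{abstract}
\maketitle

\section{Introduction and Results}

By a \emph{box} we mean a product $B=I_1\times\dots\times I_d$ of
subintervals of $[0,1]$, and we write $|B|$ for its volume. The
\emph{dispersion} of a set $P\subset[0,1]^d$ is
\[
\disp(P)\;:=\;\sup\bigl\{|B|\colon B\text{ is a box with }
B\cap P=\varnothing\bigr\},
\]
and $N(\eps,d)$ denotes the least size of a set $P\subset[0,1]^d$ with
$\disp(P)\le\eps$. Sets of small dispersion are used, for instance, to
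recover rank one tensors~\cite{NR} and to discretize norms of
trigonometric polynomials~\cite{Te}.

For fixed $\eps\le\frac14$, the quantity $N(\eps,d)$ grows like $\log d$,
see~\cite{AHR,Sosno}. The dependence on $\eps$ was studied
in~\cite{UV18,Litvak,TVV}. These works show that, with absolute constants
$c,C>0$ and for $d$ large in terms of $\eps$,
\[
\frac{c\,\log d}{\eps^2\log(\eps^{-1})}\;\le\;N(\eps,d)\;\le\;
\frac{C\,\log(\eps^{-1})\log d}{\eps^2}.
\]
Sharper bounds, for all ranges of the parameters, are given
in~\cite{Wengiel}.

The upper bound comes from random points. Ullrich and
Vyb\'iral~\cite[Theorem~4.4]{UV22} found a deterministic counterpart.
For $\eps\in(0,\frac14]$ and $d\ge2$, they compute a set $P\subset[0,1]^d$
with $\disp(P)\le\eps$ and
\begin{equation}\label{eq:UV}
\#P\;\le\;C\left(\frac{1+\log_2(\eps^{-1})}{\eps}\right)^6\log(d^*),
\qquad d^*:=\max(d,2/\eps),
\end{equation}
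in time $\cO_\eps(d^c)$ for some $c<\infty$. The subscript means that the
implied constant may depend on $\eps$. Their proof bounds the number of
``active'' coordinates of a large box, sorts the boxes into classes, and
uses a probability estimate from~\cite{UV18} for each class. This turns
the task into a $k$-restriction problem. That problem is solved by a
theorem of Naor, Schulman and Srinivasan~\cite{NSS}, combined with
splitters obtained from the expander-based codes of~\cite{ABNNR}.

We show that a simpler algorithm meets all of these guarantees, with a
smaller bound in place of~\eqref{eq:UV}. The proof uses none of the
results just mentioned.

\medskip
\noindent
{\bf Theorem~\ref{thm:main}.}
{\it
For all $\eps\in(0,1)$ and $d\ge2$, the deterministic Algorithm~A outputs
a set $P\subset[0,1]^d$ with $\disp(P)\le\eps$ and
\[
\#P\;\le\;2^{13}\,\frac{1+\log_2(\eps^{-1})}{\eps^3}\,\log_2(d).
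\]
It runs in time $\cO_\eps(d^2\log d)$.
}
\medskip

As in~\cite{UV22}, the running-time is super-exponential in $\eps^{-1}$.
We count arithmetic operations and comparisons on integers with
$\cO(\log(d/\eps))$ bits.

The construction starts from a set $Q$ in dimension $q\approx6/\eps$ and
copies its coordinates into $d$ positions, following a short list $H$ of
hash functions. Both $Q$ and $H$ are chosen greedily in
Section~\ref{sec:greedy}. In Section~\ref{sec:hash} we prove that the
resulting set $Q\circ H$ satisfies
\begin{equation}\label{eq:key}
\disp(Q\circ H)\;\le\;\disp(Q)+\delta,
\end{equation}
where $\delta$ is the collision probability of $H$.

Composing a low-dimensional solution with a code is also the plan
of~\cite{UV22}, where it is taken from~\cite{NSS}. Averaging the volume of
a rectangle over hash functions on its coordinates is an idea from the
work on combinatorial rectangles in~\cite{LLSZ,ASWZ,Lu}, and the two
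greedy procedures are standard. Our contribution is the
inequality~\eqref{eq:key}, which we have not found in the literature. It
applies to an arbitrary set $Q$, and it does not ask any hash function to
be injective on the active coordinates of a box. This is why active
coordinates, classes of boxes, splitters and $k$-restriction problems can
all be dropped.

\section{Two Greedy Constructions}\label{sec:greedy}

We write $[n]:=\{1,\dots,n\}$. In every greedy step, ties are resolved in
favor of the lexicographically first candidate.

\subsection{Hash functions with few collisions}

\begin{definition}
A list $H=(h_1,\dots,h_m)$ of maps $[d]\to[q]$ is \emph{$\delta$-almost
universal} if, for any two distinct $i,j\in[d]$, the \emph{collision}
$h_t(i)=h_t(j)$ occurs for at most $\delta m$ indices $t$.
\end{definition}

Such a list is the same as a code with $d$ words and normalized Hamming
distance at least $1-\delta$. Codes with parameters like the following are
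known, see~\cite{PR,Bshouty}. A direct construction only needs exponential
weights in the manner of Erd\H{o}s and Selfridge~\cite{ES}.

\begin{lemma}\label{lem:hash}
Let $d,q\ge2$ and $\ell:=\lceil\log_2d\rceil$. A $\frac3q$-almost universal
list of $m:=q\ell$ maps $[d]\to[q]$ can be computed in time
$\cO(q^2d^2\log d)$.
\end{lemma}

\begin{proof}
For $i=1,\dots,d$ in turn, we fix $h_1(i),\dots,h_m(i)$ as follows. Give
every $j<i$ the weight $1$. Then, for $t=1,\dots,m$, choose the value
$v\in[q]$ for which the set $\{j<i\colon h_t(j)=v\}$ has the least total
weight, put $h_t(i):=v$, and double all weights in this set.

The $q$ competing sets partition $[i-1]$, so each step multiplies the sum
of all weights by at most $1+1/q$. If $j<i$ collides with $i$ exactly $a$
times, then its final weight is $2^a$. Hence
\[
2^a\;\le\;d\,(1+1/q)^{q\ell}\;\le\;2^\ell e^\ell\;\le\;2^{3\ell},
\]
that is, $a\le3\ell=3m/q$. Each of the $dm$ steps takes $\cO(d+q)$
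operations, and the weights sum to at most $2^{3\ell}<8d^3$.
\end{proof}

\subsection{Point sets in low dimension}

In dimension $q$ we can afford to list all boxes on a grid. We approximate
boxes from the inside, as in~\cite{Rudolf}, and apply the greedy covering
rule of~\cite{Stein,Lovasz}.

\begin{lemma}\label{lem:base}
Let $q\ge2$. A set $Q\subset[0,1]^q$ with $\disp(Q)\le3/q$ and
$\#Q\le5q^2\ln q$ can be computed in time $q^{\cO(q)}$.
\end{lemma}

\begin{proof}
Cut $[0,1]^q$ into cubes of side length $q^{-2}$, and let $G$ be the set of
their centers. Let $\cF$ consist of the open boxes of volume greater than
$1/q$ whose endpoints are multiples of $q^{-2}$. Then $\#G=q^{2q}$ and
$\#\cF\le q^{4q}$.

Every box $B$ with $|B|>3/q$ contains a member of $\cF$. Indeed, rounding
its endpoints inwards removes at most $2q$ slabs, each of volume at most
$q^{-2}$. So it suffices that $Q$ meets all members of $\cF$.

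Start with $Q=\varnothing$, and repeatedly add the point of $G$ that lies
in the most members of $\cF$ not yet met. Each $F\in\cF$ contains
$|F|\cdot\#G>\#G/q$ points of $G$. By double counting, the chosen point
therefore lies in at least a fraction $1/q$ of the remaining members.
After $n:=\lceil4q^2\ln q\rceil\le5q^2\ln q$ steps, their number is at most
\[
q^{4q}(1-1/q)^n\;<\;q^{4q}e^{-n/q}\;\le\;1,
\]
so none is left. Each step inspects $G\times\cF$ once.
\end{proof}

\section{Passing to High Dimensions}\label{sec:hash}

\subsection{Dispersion under hashing}

For $y\in[0,1]^q$ and $h\colon[d]\to[q]$, let
$y\circ h:=(y_{h(1)},\dots,y_{h(d)})$. For $Q\subset[0,1]^q$ and a list
$H=(h_1,\dots,h_m)$ of such maps, put
\[
Q\circ H\;:=\;\{y\circ h_t\colon y\in Q,\ t\in[m]\}\;\subset\;[0,1]^d.
\]

\begin{lemma}\label{lem:key}
If $H$ is $\delta$-almost universal, then
$\disp(Q\circ H)\le\disp(Q)+\delta$.
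\end{lemma}

\begin{proof}
Let $B=I_1\times\dots\times I_d$ be a box of positive volume that misses
$Q\circ H$. Write $|I_i|=1/(1+u_i)$ with $u_i\ge0$. Since all the intervals
lie in $[0,1]$,
\begin{equation}\label{eq:two}
|I_i\cap I_j|\;\ge\;|I_i|+|I_j|-1\;=\;(1-u_iu_j)\,|I_i|\,|I_j|.
\end{equation}

Fix a map $h$ from $H$. For $v\in[q]$, let $S_v:=h^{-1}(v)$ and
\[
J_v:=\bigcap_{i\in S_v}I_i,\qquad
c_v:=\sum_{i,j\in S_v,\ i<j}u_iu_j,
\]
where $J_v:=[0,1]$ if $S_v$ is empty. With $x_+:=\max(x,0)$, we claim that
\begin{equation}\label{eq:class}
|J_v|\;\ge\;(1-c_v)_+\prod_{i\in S_v}|I_i|.
\end{equation}
For $\#S_v\le1$ this is an equality. Otherwise, choose two distinct
$i,j\in S_v$ such that $I_i$ and $I_j$ together supply the largest left
endpoint and the smallest right endpoint of the intervals indexed by
$S_v$. Then $|J_v|=|I_i\cap I_j|$. Now \eqref{eq:class} follows
from~\eqref{eq:two}, because $u_iu_j\le c_v$ and all other lengths are at
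most $1$.

The box $J_1\times\dots\times J_q$ consists of the points $y$ with
$y\circ h\in B$, so it misses $Q$. We multiply~\eqref{eq:class} over $v$
and use $\prod_v(1-c_v)_+\ge1-\sum_vc_v$ to obtain
\[
\disp(Q)\;\ge\;\prod_{v=1}^q|J_v|\;\ge\;
|B|\,\Bigl(1-\sum_{i<j\colon h(i)=h(j)}u_iu_j\Bigr).
\]
Finally, we average over the maps $h$ in $H$. Each pair $i<j$ occurs for
at most a fraction $\delta$ of them, and
\[
\sum_{i<j}u_iu_j\;\le\;\prod_{i=1}^d(1+u_i)\;=\;\frac1{|B|}.
\]
Hence $\disp(Q)\ge|B|-\delta$.
\end{proof}

\subsection{The algorithm}

The three lemmas combine as follows.

\medskip
\noindent
\fbox{\begin{minipage}{13cm}
{\bf Algorithm A}
\begin{enumerate}
\item Given $\eps\in(0,1)$ and $d\ge2$, put $q:=\lceil6/\eps\rceil$;
\item Compute the list $H$ of maps $[d]\to[q]$ from Lemma~\ref{lem:hash};
\item Compute the set $Q\subset[0,1]^q$ from Lemma~\ref{lem:base};
\item Output $P:=Q\circ H$.
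\end{enumerate}
\end{minipage}}
\medskip

\begin{theorem}\label{thm:main}
For all $\eps\in(0,1)$ and $d\ge2$, the deterministic Algorithm~A outputs
a set $P\subset[0,1]^d$ with $\disp(P)\le\eps$ and
\[
\#P\;\le\;2^{13}\,\frac{1+\log_2(\eps^{-1})}{\eps^3}\,\log_2(d).
\]
It runs in time $\cO_\eps(d^2\log d)$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:key} gives $\disp(P)\le3/q+3/q\le\eps$. Moreover,
\[
\#P\;\le\;5q^2\ln q\cdot q\lceil\log_2d\rceil.
\]
The stated bound follows from $q\le7/\eps$,
$\ln q\le2(1+\log_2(\eps^{-1}))$ and $\lceil\log_2d\rceil\le2\log_2d$,
since $5\cdot7^3\cdot4<2^{13}$. Steps (2), (3) and (4) take time
$\cO(q^2d^2\log d)$, $q^{\cO(q)}$ and $\cO(q^3\ln q\cdot d\log d)$,
respectively.
\end{proof}

\subsection{Variants}

The proof is now complete. As Lemma~\ref{lem:key} holds for every $Q$ and
every almost universal $H$, either ingredient can be exchanged. We record
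three consequences.

\begin{remark}
A second use of Lemma~\ref{lem:key} gives the running-time
$\cO_\eps(d\log d)$, which~\cite[Theorem~3.3]{UV22} achieves with a number
of points exponential in $\eps^{-1}$. Let $r:=\lceil2/\eps\rceil$ and
$s:=\lceil\sqrt d\,\rceil$, and label the $d$ coordinates by distinct pairs
$(a,b)\in\{0,\dots,s-1\}^2$. The maps $(a,b)\mapsto1+a+tb$, for
$t=0,\dots,r-1$, take values in $[rs]$, and two distinct pairs collide for
at most one $t$. So they form a $\frac1r$-almost universal list. Compose it
with the output of Algorithm~A for the parameter $\eps/2$ and the dimension
$rs$. The result has dispersion at most $\eps$ and
$\cO\bigl((1+\log_2(\eps^{-1}))\,\eps^{-4}\log(d^*)\bigr)$ points, so it
still satisfies~\eqref{eq:UV}. It is computed in time
$\cO_\eps(s^2\log s+d\log d)=\cO_\eps(d\log d)$.
\end{remark}

\begin{remark}
Only step (3) is not polynomial in $\eps^{-1}$. Linial, Luby, Saks and
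Zuckerman~\cite{LLSZ} compute deterministically, in time polynomial in
$qK/\eta$, a subset of $[K]^q$ that meets every product set
$R_1\times\dots\times R_q\subset[K]^q$ with at least $\eta K^q$ elements.
Take $K=q^2$ and $\eta=1/q$, and identify $[K]^q$ with the grid $G$ from
the proof of Lemma~\ref{lem:base}. Their set then meets all members of
$\cF$ and can serve as $Q$. This yields dispersion at most $\eps$ with
$(2/\eps)^{\cO(1)}\log d$ points, in time polynomial in both $d$ and
$\eps^{-1}$. We make no claim about the exponent of $\eps^{-1}$ here.
\end{remark}

\begin{remark}
Step (3) may instead search exhaustively for a smallest subset of $G$ that
meets all members of $\cF$. It has at most $N(1/q,q)$ points. To see this,
take a set of dispersion at most $1/q$ and move each point to the center
of a grid cube containing it; no point leaves a member of $\cF$. By
\cite[Theorem~1.1]{Wengiel}, $N(1/q,q)$ is of order $q^{5/3}$. With that
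result, the size in Theorem~\ref{thm:main} improves to
$\cO(\eps^{-8/3}\log d)$, and the running-time remains
$\cO_\eps(d^2\log d)$.
\end{remark}

\end{document}
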